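# A short proof of the risk bounds for generalized density clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Rinaldo and Wasserman (2010), which bounds the level set risk of kernel density clustering for distributions that need not have a density. The proof uses one Chernoff bound at a single point, followed by Tonelli's theorem. It needs no empirical process theory, entropy condition or variance bound. The same argument gives their excess mass bound, with one exponent corrected, and removes the logarithms from the rates when the noise exponent is finite.

*Keywords:* density clustering, level sets, kernel density estimation.

## 1. Introduction

To cluster by thresholding a density estimate, one only needs to know on which side of the threshold each point lies. This can be easy even when the density is hard to estimate or does not exist. Rinaldo and Wasserman (2010), henceforth RW, made this precise for distributions whose support has components of different dimensions. Their main result, Theorem 10, bounds the level set risk of a kernel estimator $\widehat p_h$. Their Theorem 12 is its counterpart for the excess mass risk.

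Both proofs control $\|\widehat p_h-p_h\|_\infty$, where $p_h=\mathbb E\widehat p_h$. They use an inequality of Giné and Guillou (2002), which rests on Talagrand's inequality and entropy bounds for VC classes. The supremum norm is also the basic tool in later work, such as Rinaldo et al. (2012), Steinwart, Sriperumbudur and Thomann (2017) and Wang, Lu and Rinaldo (2019).

An example shows that this asks for too much. Let $P$ put mass $1/2$ on each of two points $x_1,x_2\in\mathbb R^d$. Take a kernel that is positive at the origin and $h=n^{-3/(4d)}$, so that $nh^d\to\infty$. For large $n$, $\widehat p_h(x_1)$ is a constant times $n^{-1/4}M$, where $M\sim\operatorname{Bin}(n,1/2)$. Then:

1. the fluctuations of $\widehat p_h(x_1)$ have order $n^{1/4}$, so $\|\widehat p_h-p_h\|_\infty$ diverges in probability;
2. the mean of $\widehat p_h(x_1)$ has order $n^{3/4}$, so $\widehat p_h(x_1)$ falls below a fixed threshold with only exponentially small probability.

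For a nonnegative kernel, the variance is large only where the mean is far above the threshold. Our proof uses this fact directly.

This paper makes three contributions.

1. We prove the level set theorem of RW for every sample size, without their VC and variance conditions.
2. We obtain the excess mass theorem from the same inequality. The exponent printed in RW must be corrected when the support has dimension strictly between $0$ and $d$, as we show by example.
3. We remove the logarithms from both rates when the noise exponent is finite.

The ingredients are not new. Integrating a pointwise exponential inequality is the method of Audibert and Tsybakov (2007) and of Rigollet and Vert (2009), whose work is the closest to ours. Rigollet and Vert note that, far from the threshold, only the correct side matters. Their kernel bound, however, controls $|\widehat p_h(x)-p(x)|$ and requires a bounded, locally Hölder density $p$. RW mention this method, combined with peeling, for smooth densities only. Pointwise Bernstein bounds for kernel level sets also appear in Bobrowski, Mukherjee and Taylor (2017).

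Chaudhuri and Dasgupta (2014) bound the error of nearest neighbor rules by the mass of an "effective boundary" plus a pointwise Chernoff term, and our inequality (8) has the same form. Lemma 1 is the classical multiplicative bound [Chernoff (1952), Angluin and Valiant (1979)]. The band and fringe decomposition and the tube argument come from RW and are reproved here. What we add is the observation that the multiplicative bound handles singular and nonsingular points together. We know of no earlier proof of these theorems that avoids the supremum norm.

Section 2 gives the setting and Section 3 the results. Section 4 contains the example and Section 5 some remarks. The proofs are in Section 6. The only outside result they use is Lebesgue's differentiation theorem, stated in the Appendix.

**Notation.** We write $\mu$ for Lebesgue measure, $B(x,h)$ for the closed ball and $v_d=\mu(B(0,1))$. The symbols $\oplus$, $\Delta$ and $\partial$ denote Minkowski sum, symmetric difference and topological boundary. We set $\varepsilon^\infty=h^\infty=0$.

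## 2. Settings and assumptions

### 2.1. Level set clusters

Let $X_1,\dots,X_n$ be an i.i.d. sample from a distribution $P$ on $\mathbb R^d$. Its support $S$ is a finite union of disjoint compact sets $S_i$ of integer dimensions $d_i$. The *geometric density* is

$$
p(x)=\lim_{h\downarrow0}\frac{P(B(x,h))}{v_dh^d}\in[0,\infty],
$$

where we take the lower limit if the limit does not exist. Let $L(t)$ be the closure of $\{p\ge t\}$. Its connected components are the *clusters* at level $t$. Fix $\lambda>0$ and put $L=L(\lambda)$ and $G=\{p\ge\lambda\}$.

The kernel $K$ is a bounded, nonnegative Borel function that vanishes outside $B(0,1)$, with $c_d=\int K\,d\mu>0$. Define

$$
\widehat p_h(x)=\frac1{nc_dh^d}\sum_{i=1}^nK\Big(\frac{x-X_i}{h}\Big),\qquad p_h(x)=\mathbb E\,\widehat p_h(x),
$$

and let $\widehat L=\{\widehat p_h\ge\lambda\}$ and $L_h(t)=\{p_h\ge t\}$. We use two standard facts (see the Appendix).

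- **(D1)** $P(A)=\int_Ap\,d\mu$ for every Borel set $A\subseteq\{p<\infty\}$.
- **(D2)** $p_h\to p$ as $h\to0$, $\mu$-almost everywhere.

### 2.2. Risk

With $\mathcal E(A)=P(A)-\lambda\mu(A)$, the *level set risk* and the *excess mass risk* are

$$
R^L(p,\widehat p_h)=\mathbb E\,P(G\,\Delta\,\widehat L),\qquad R^M(p,\widehat p_h)=\mathcal E(L)-\mathbb E\,\mathcal E(\widehat L).
$$

By Lemma 2(a) below, $G$ and $L$ are interchangeable in both.

### 2.3. Assumptions

There are positive constants $C_1,C_2,\overline\varepsilon,\overline h$, an integer $k$ and an exponent $\gamma\in(0,\infty]$ for which the following hold.

- **(C1)** $P(|p-\lambda|<\varepsilon)\le C_1\varepsilon^\gamma$ for all $\varepsilon<\overline\varepsilon$.
- **(C2)** $L(t)\subseteq L_h(t)$ for all $h<\overline h$ and $|t-\lambda|<\overline\varepsilon$.
- **(C3)** For all $h<\overline h$ and $t\in(\lambda-\overline\varepsilon,\lambda]$, the set $L(t)$ is a union of $k$ clusters $C_j(t)$, and
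$$
\mu\big(\partial C_j(t)\oplus B(0,h)\big)\le C_2h^{(d-d_i)\vee1}\qquad\text{when } C_j(t)\subseteq S_i .
$$

Two exponents describe the bias. As in RW, let $\xi=\infty$ if $P(L_h(t)\setminus L(t))=0$ for all $h$ and $t$ in (C3), and let $\xi=1$ otherwise. Let

$$
\theta=(d-d_*)\vee1,\qquad\text{where } d_*=\max_id_i .
$$

### 2.4. Remarks on the assumptions

Conditions (C1) and (C3) are those of RW. Their (C2) is stronger than ours, since it also prescribes the components of $L_h(t)$. We have $\xi=\infty$ whenever $P(L)=1$, which covers sharp clusters and lower-dimensional supports. The level $\lambda=0$ is trivial, since then $G=\widehat L=\mathbb R^d$.

From now on we take $\overline\varepsilon\le\lambda/2$. This loses nothing. Shrinking $\overline\varepsilon$ by a factor $r<1$ preserves the conditions. Moreover, (1) and (3) at $r\varepsilon$ imply the same bounds at $\varepsilon$, with $C_K$ replaced by $r^2C_K$.

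RW also impose a VC condition on $K$. Their proof further uses the variance bound $\sup_x\int K^2((x-y)/h)\,dP(y)\le Dh^d$. This cannot hold uniformly in $h$ in the example of Section 1, where the supremum norm really is too large; see also Kim et al. (2019). We use neither condition, and the level $\lambda$ takes the place of $D$ in our constant $C_K$.

## 3. Rates of convergence

### 3.1. Preliminaries

Set

$$
C_K=\frac{c_d}{8\lambda\|K\|_\infty},\qquad C_3=kC_2(1\vee\overline h)^d .
$$

The first lemma is the only probabilistic step. It holds for every distribution $P$.

**Lemma 1.** *Let $x\in\mathbb R^d$, $h>0$ and $0<\varepsilon\le\lambda$.*

*(a) If $p_h(x)\ge\lambda+\varepsilon$, then $\mathbb P(\widehat p_h(x)\le\lambda)\le e^{-C_Knh^d\varepsilon^2}$.*

*(b) If $p_h(x)\le\lambda-\varepsilon$, then $\mathbb P(\widehat p_h(x)\ge\lambda)\le e^{-C_Knh^d\varepsilon^2}$.*

The second lemma bounds the fringe that smoothing adds to a level set.

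**Lemma 2.** *Assume (C2) and (C3), and let $h<\overline h$ and $t\in(\lambda-\overline\varepsilon,\lambda]$.*

*(a) The set $L(t)\cap\{p<t\}$ is null for both $\mu$ and $P$.*

*(b) The set $F=\{p<t\le p_h\}$ satisfies $\mu(F)\le C_3h^\theta$ and $P(F)\le\lambda C_3h^\xi$.*

### 3.2. Rates of convergence

**Theorem 3 (Level set risk).** *Assume (C1)–(C3), and let $C_L=\max\{C_1,\lambda C_3,1\}$. For all $n\ge1$, $h\in(0,\overline h)$ and $\varepsilon\in(0,\overline\varepsilon)$,*

$$
R^L(p,\widehat p_h)\le C_L\big(\varepsilon^\gamma+h^\xi+e^{-C_Knh^d\varepsilon^2}\big).\tag{1}
$$

*For $h_n=(\log n/n)^{\gamma/(2\xi+d\gamma)}$,*

$$
R^L(p,\widehat p_{h_n})=O\Big(\max\Big\{\Big(\frac{\log n}{n}\Big)^{\gamma\xi/(2\xi+d\gamma)},\ \frac1n\Big\}\Big).\tag{2}
$$

**Theorem 4 (Excess mass risk).** *Assume (C1)–(C3). There is a constant $C_M$ such that, for all $n\ge1$, $h\in(0,\overline h)$ and $\varepsilon\in(0,\overline\varepsilon)$,*

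$$
R^M(p,\widehat p_h)\le C_M\big(\varepsilon^{\gamma+1}+h^\theta+e^{-C_Knh^d\varepsilon^2}\big).\tag{3}
$$

*For $h_n=(\log n/n)^{(\gamma+1)/(2\theta+d(\gamma+1))}$,*

$$
R^M(p,\widehat p_{h_n})=O\Big(\Big(\frac{\log n}{n}\Big)^{\theta(\gamma+1)/(2\theta+d(\gamma+1))}\Big).\tag{4}
$$

The rates come from substituting $\varepsilon_n=(\log n/(C_Knh_n^d))^{1/2}$. As in RW, this requires $h_n<\overline h$ and $\varepsilon_n<\overline\varepsilon$. Infinite exponents are therefore read as limits, with the following conventions.

- If $\xi=\infty$, the bandwidth in (2) is any fixed $h<\overline h$.
- In the remaining cases with $\gamma=\infty$, the bandwidth is $c(\log n/n)^{1/d}$, where $C_Kc^d\,\overline\varepsilon^{\,2}>1$.

Theorem 3 is Theorem 10 of RW. Theorem 4 is their Theorem 12 when $d_*=0$ or $d_*=d$. For $0<d_*<d$ they print $\theta=d-d_*+1$, whereas (C3) supplies $d-d_*$. Section 4 shows that their statement is false with the larger exponent.

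### 3.3. Some consequences

When $\gamma=\xi=\infty$, inequality (1) shows that the level set risk at a fixed bandwidth is exponentially small in $n$. When $\gamma$ is finite, averaging over $\varepsilon$ removes the logarithms.

**Corollary 5.** *Assume (C1)–(C3) with $\gamma<\infty$. There is a constant $C$ such that, for all $n\ge 1$ and $h<\overline h$,*

$$
R^L(p,\widehat p_h)\le C\big((nh^d)^{-\gamma/2}+h^\xi\big),\qquad R^M(p,\widehat p_h)\le C\big((nh^d)^{-(\gamma+1)/2}+h^\theta\big).
$$

*Hence (2) and (4) hold with $\log n/n$ replaced by $1/n$ in both the bandwidth and the rate.*

Uniform convergence is not needed at the sample points either. The next result is Corollary 11 of RW.

**Corollary 6.** *Let $\widehat f_h$ be the fraction of indices $i$ for which $\widehat p_h(X_i)-\lambda$ and $p(X_i)-\lambda$ have different signs. Under (C1)–(C3), $\mathbb E\widehat f_h$ is at most twice the right side of (1).*

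## 4. An example

Let $d=2$ and let $P$ be uniform on $S=[0,1]\times\{0\}$. Let $K$ be smooth, radial, nonincreasing in $\|x\|$, and positive exactly on the open unit disc. Such kernels satisfy the VC condition [Nolan and Pollard (1987)].

Here $p=\infty$ on $S$ and $p=0$ elsewhere, so (C1) holds for every $\gamma$ with $\overline\varepsilon=\lambda/2$. Condition (C3) holds because $\mu(S\oplus B(0,h))=2h+\pi h^2$.

Let $h\le1$ and $Q_h=[0,1]\times[-h/2,h/2]$. Each point of $Q_h$ is within distance $h/\sqrt2$ of a piece of $S$ of length $h/2$. So $p_h\ge b/h$ on $Q_h$ for some constant $b>0$, and $p_h\ge2\lambda$ there when $h$ is small. This gives (C2). The stronger form in RW also holds: $p_h(u,v)$ is nonincreasing in $|u-1/2|$ and in $|v|$, so $L_h(t)$ is connected.

Since $\mathcal E(L)=1$, Lemma 1(a) with $\varepsilon=\lambda$ gives, for small $h$,

$$
R^M(p,\widehat p_h)\ge\lambda\,\mathbb E\,\mu(\widehat L\cap Q_h)\ge\lambda h\big(1-e^{-C_Knh^2\lambda^2}\big).
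$$

The exponent printed in RW is $\theta=2$. If (3) held with it, letting $n\to\infty$ and then $\varepsilon\to0$ would give $\lambda h\le C_Mh^2$ for all small $h$, which is impossible. The rate (4) also fails with $\theta=2$, since it asserts a risk of order $h_n^2$ at a bandwidth with $nh_n^2\to\infty$. Thus our value $\theta=1$ is the best possible in (3) for this example.

## 5. Discussion

Both risks are integrals of a pointwise error probability, so they require no simultaneous control of $\widehat p_h$ at different points. Nonnegativity of the kernel is essential to our argument, because it lets the mean control the variance.

The number of connected components of $\widehat L$ is not an integral of this kind. We make no claim about the results of RW on that number, on stability, or on their graph algorithm.

## 6. Proofs

**Proof of Lemma 1.** Put $Y_i=K((x-X_i)/h)/\|K\|_\infty\in[0,1]$ and $N=nc_dh^d/\|K\|_\infty$, so that $\sum_iY_i=N\widehat p_h(x)$. For $|s|\le1$,

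$$
e^{sY_i}\le1+sY_i+s^2Y_i^2\le1+(s+s^2)Y_i .
$$

By independence and $1+u\le e^u$,

$$
\mathbb E\,e^{sN\widehat p_h(x)}\le e^{(s+s^2)Np_h(x)}.\tag{5}
$$

Take $s=\varepsilon/(4\lambda)\le1/4$. Apply Markov's inequality and (5), with $-s$ in case (a) and $s$ in case (b). The two probabilities are at most

$$
e^{N[s\lambda-(s-s^2)(\lambda+\varepsilon)]}\qquad\text{and}\qquad e^{N[-s\lambda+(s+s^2)(\lambda-\varepsilon)]},
$$

respectively. Each bracket is at most $-s\varepsilon+2\lambda s^2=-\varepsilon^2/(8\lambda)$. ∎

**Proof of Lemma 2.** (a) By (C2), $p_h\ge t$ on $L(t)$ for all small $h$. By (D2), $p\ge t$ at $\mu$-almost every point of $L(t)$. The exceptional set lies in $\{p<\infty\}$, so it is also $P$-null by (D1).

(b) By (a), $F$ agrees with $L_h(t)\setminus L(t)$ up to a set that is null for both measures. Let $x\in L_h(t)\setminus L(t)$. The ball $B(x,h)$ must meet $L(t)$. Otherwise $p<t$ on that ball, and by (D1) $p_h(x)$ would be an average of values smaller than $t$.

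A segment from $x$ to a point of $L(t)\cap B(x,h)$ meets $\partial L(t)\subseteq\bigcup_j\partial C_j(t)$. Hence $x\in\bigcup_j\partial C_j(t)\oplus B(0,h)$. The exponents in (C3) lie between $\theta\ge1$ and $d$, so $\mu(F)\le C_3\min\{h^\theta,h\}$.

Finally, $P(F)\le\lambda\mu(F)\le\lambda C_3h$ by (D1), and $P(F)=0$ when $\xi=\infty$ by the definition of $\xi$. ∎

**Proof of Theorem 3.** Put $a=C_Knh^d$ and $q(x)=\mathbb P(x\in G\,\Delta\,\widehat L)$. Define the band and the fringe by

$$
A_\varepsilon=\{|p-\lambda|\le\varepsilon\},\qquad F_\varepsilon=\{p<\lambda-\varepsilon\le p_h\}.
$$

By (C1), applied at radii decreasing to $\varepsilon$, and by Lemma 2(b),

$$
P(A_\varepsilon)\le C_1\varepsilon^\gamma,\qquad P(F_\varepsilon)\le\lambda C_3h^\xi.\tag{6}
$$

Let $x\notin A_\varepsilon\cup F_\varepsilon$. If $p(x)>\lambda+\varepsilon$, then $p_h(x)\ge\lambda+\varepsilon$ by (C2). Otherwise $p(x)<\lambda-\varepsilon$, and then $p_h(x)<\lambda-\varepsilon$ because $x\notin F_\varepsilon$. In both cases Lemma 1 gives

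$$
q(x)\le e^{-a\varepsilon^2}\qquad\text{for } x\notin A_\varepsilon\cup F_\varepsilon.\tag{7}
$$

By Tonelli's theorem, every finite measure $\nu$ therefore satisfies

$$
\mathbb E\,\nu(G\,\Delta\,\widehat L)=\int q\,d\nu\le\nu(A_\varepsilon)+\nu(F_\varepsilon)+\nu(\mathbb R^d)\,e^{-a\varepsilon^2}.\tag{8}
$$

Taking $\nu=P$ and using (6) proves (1).

For (2), substitute $h_n$ and $\varepsilon_n$, which are admissible for large $n$. The exponential term equals $1/n$. Each of the other two terms is either zero or of order $(\log n/n)^{\gamma\xi/(2\xi+d\gamma)}$. ∎

**Proof of Theorem 4.** The compact set $T=S\oplus B(0,\overline h)$ contains $G$ and, almost surely, $\widehat L$. Let $\nu$ be the total variation measure of the restriction of $P-\lambda\mu$ to $T$. Then $\nu(\mathbb R^d)\le1+\lambda\mu(T)$. By Lemma 2(a), $\mathcal E(L)=\mathcal E(G)$, so

$$
\mathcal E(L)-\mathcal E(\widehat L)=\mathcal E(G\setminus\widehat L)-\mathcal E(\widehat L\setminus G)\le\nu(G\,\Delta\,\widehat L).
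$$

By (D1), $\nu$ has Lebesgue density $|p-\lambda|$ on $T\cap\{p<\infty\}$. This density is at most $\lambda$ on $F_\varepsilon$. It is at most $2\varepsilon p/\lambda$ on $A_\varepsilon$, because $p\ge\lambda/2$ there. Thus (6) and Lemma 2(b) give

$$
\nu(A_\varepsilon)\le\frac{2C_1}{\lambda}\,\varepsilon^{\gamma+1},\qquad\nu(F_\varepsilon)\le\lambda C_3h^\theta,\tag{9}
$$

and (8) proves (3).

Substituting $h_n$ and $\varepsilon_n$ gives (4). The term $1/n$ is absorbed because the exponent in (4) is at most $\theta/d\le1$. ∎

**Proof of Corollary 5.** Let $\nu$ be either of the two measures used above. Take $(\beta,\eta)=(\gamma,\xi)$ for the first and $(\beta,\eta)=(\gamma+1,\theta)$ for the second. By (6), (7) and (9), there is a constant $C'$ such that $\nu(q>e^{-a\varepsilon^2})\le C'(\varepsilon^\beta+h^\eta)$ for all $\varepsilon<\overline\varepsilon$. Substituting $u=e^{-a\varepsilon^2}$,

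$$
\int q\,d\nu=\int_0^1\nu(q>u)\,du\le\nu(\mathbb R^d)e^{-a\overline\varepsilon^2}+C'\int_0^\infty(\varepsilon^\beta+h^\eta)\,2a\varepsilon e^{-a\varepsilon^2}\,d\varepsilon .
$$

The last integral equals $\Gamma(1+\beta/2)a^{-\beta/2}+h^\eta$, and $e^{-a\overline\varepsilon^2}$ is at most a constant times $a^{-\beta/2}$. This proves both bounds, and the rates follow by substitution. ∎

**Proof of Corollary 6.** By symmetry, $\mathbb E\widehat f_h$ is the probability that the signs differ at $X_1$. Condition on $X_1=x$. Replacing $X_1$ by an independent copy changes $\sum_iY_i$ by at most $1$. So (5) holds conditionally with an extra factor $e^{|s|}$, and Lemma 1 holds with an extra factor $e^{1/4}<2$. As in (7), the conditional probability of a sign error is then at most $2e^{-a\varepsilon^2}$ for $x\notin A_\varepsilon\cup F_\varepsilon$. Integrate with respect to $P$ and use (6). ∎

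## Appendix: The geometric density

Write $dP=f\,d\mu+dP_s$, where $P_s$ is singular with respect to $\mu$. Lebesgue's differentiation theorem [Rudin (1987), Theorems 7.7, 7.13 and 7.15] states that

$$
r_h(x):=h^{-d}\Big(\int_{B(x,h)}|f-f(x)|\,d\mu+P_s(B(x,h))\Big)\to0\qquad\text{as } h\to0
$$

for $\mu$-almost every $x$, and that $h^{-d}P_s(B(x,h))\to\infty$ for $P_s$-almost every $x$.

Hence $p=f$ $\mu$-almost everywhere and $P_s(p<\infty)=0$, which gives (D1). The bound $|p_h(x)-f(x)|\le\|K\|_\infty r_h(x)/c_d$ gives (D2).
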